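\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the uniform decay and convergence estimates\\
for the diffusive Jin-Xin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of R.~Bianchini's uniform decay and convergence
estimates for the one dimensional Jin-Xin model in the diffusion scaling. One
linear estimate, obtained from the damped wave multiplier and Fourier splitting,
applies to the relaxation system, to the parabolic equation and to the difference
of their solutions, for any number of derivatives. No Green function analysis or
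dyadic decomposition is needed, and the convergence rate improves from $\eps$ to
$\eps^2$. When $a=f'(0)\ne0$, the faster time decay of the difference requires the
viscosity $\lambda^2-a^2\eps^2$, which is the one used in the original proof. We
show that it fails for the viscosity $\lambda^2$ printed in the original statement.
\end{abstract}

\section{Introduction}
This paper concerns the relaxation system of Jin and Xin \cite{JX} in its
diffusive form,
\begin{equation}\label{JX}
\begin{cases}
\partial_t u+\partial_x v=0,\\
\eps^2\partial_t v+\lambda^2\partial_x u=f(u)-v,
\end{cases}
\end{equation}
for real unknowns $u,v$ on $\R^+\times\R$. Here $\lambda>0$ and $f(u)=au+h(u)$,
where $h$ is smooth and $h(0)=h'(0)=0$. We fix any $\eps_0>0$ satisfying the
subcharacteristic condition $|a|\eps_0<\lambda$, and we let $0<\eps\le\eps_0$. As
$\eps\to0$, the second equation formally becomes $v=f(u)-\lambda^2\partial_xu$. As
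in \cite{B}, the initial data satisfy this relation:
\begin{equation}\label{data}
u(0)=u_0,\qquad v(0)=v_0=f(u_0)-\lambda^2\partial_xu_0 .
\end{equation}

The limit $\eps\to0$ was justified in \cite{JL,BGN}. For $\eps=1$, the large time
behavior was described in \cite{Chern,OZ,UK}. R.~Bianchini \cite{B} treated the
two limits together. Her proof follows the method of \cite{BHN}, and tracks $\eps$
through the eigenprojectors and the Green function in three frequency ranges.
Later, Crin-Barat and Shou \cite{CS} and Crin-Barat, Shou and Zhang \cite{CSZ}
obtained uniform estimates in every dimension by Littlewood-Paley theory in hybrid
Besov spaces. The paper \cite{CSZ} also proves a faster decay for the difference
with the parabolic solution, but it assumes $a=0$, and the range of indices in
that estimate is empty in dimension one. An approach in physical space, for fixed
relaxation parameter and weighted data, is developed in \cite{CSZu}.

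Our aim is a short proof of the two main theorems of \cite{B}. Write $\|\cdot\|_m$
for the norm of $H^m(\R)$, $D=\partial_x$, and
\[
E_m=\max\{\|u_0\|_{L^1}+\eps\|v_0-au_0\|_{L^1},\ \|u_0\|_m+\eps\|v_0-au_0\|_m\}.
\]
The constants $c,C,\delta>0$ may depend on $\lambda,f,\eps_0$. Any further
dependence is indicated, and none of them depends on $\eps$ or $t$.

\begin{theorem}\label{T1}
There is $\delta>0$ with the following property. If $E_1\le\delta$ and
$E_m<\infty$ for an integer $m\ge1$, then \eqref{JX}--\eqref{data} has a unique
solution $(u,v)\in C([0,\infty),H^m)\cap C^1([0,\infty),H^{m-1})$, and
\[
\|u(t)\|_m+\eps\|v(t)-au(t)\|_m\le C_m(1+t)^{-1/4}E_m .
\]
\end{theorem}

The case $m=2$ gives \cite[Theorem 1.1]{B}. Next, we compare $u$ with the solution of
\begin{equation}\label{par}
\partial_tw_p+a\partial_xw_p+\partial_xh(w_p)-\kappa\,\partial_{xx}w_p=0,
\qquad w_p(0)=u_0 .
\end{equation}

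\begin{theorem}\label{T2}
There is $\delta>0$ with the following property. Assume that either
\[
\text{\rm(i)}\ \ \kappa=\lambda^2-a^2\eps^2\ \text{ and }\ \mu\in[0,1/2),
\qquad\text{or}\qquad
\text{\rm(ii)}\ \ \kappa=\lambda^2\ \text{ and }\ \mu=0 .
\]
If $E_1\le\delta(1/2-\mu)$ and $E_{\beta+3}<\infty$ for an integer $\beta\ge0$, then
\begin{equation}\label{conv}
\|D^\beta(u(t)-w_p(t))\|_0\le C\eps^2(1+t)^{-1/4-\mu-\beta/2}E_{\beta+3},
\end{equation}
where $C$ depends on $\beta$, $\mu$ and an upper bound for $E_\beta$.
\end{theorem}

Estimate \eqref{conv} implies the bound of \cite[Theorem 1.2]{B}, which has
$\eps E_{\beta+4}$ in place of $\eps^2E_{\beta+3}$. The viscosity, however,
requires a comment. That theorem is stated with $\kappa=\lambda^2$ for all
$\mu\in[0,1/2)$, while its proof, in the last section of \cite{B}, works with
$\kappa=\lambda^2-a^2\eps^2$. Case (i) is thus the result addressed by that proof.
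Theorem \ref{T2} also gives the statement as printed whenever $a=0$ or $\mu=0$. In
all the remaining cases the printed statement is false, by the next result.

\begin{proposition}\label{P3}
Let $a\ne0$ and $\kappa=\lambda^2$. If $E_1$ is small enough, $E_3<\infty$ and
$\int_\R u_0\,dx\ne0$, then
$\limsup_{t\to\infty}t^{1/4}\|u(t)-w_p(t)\|_0>0$.
\end{proposition}

The tools we use are known, and the simplification comes from the way they are
combined. The main differences from \cite{B,CSZ} are the following.
\begin{itemize}
\item A single identity, valid at every frequency and also for $\eps=0$, replaces
the spectral analysis. It is an instance of the energy method in Fourier space
\cite{UKS}, with the classical multiplier $u+2\eps^2\partial_tu$ of the damped wave
equation; see \cite{BNP,Ha} for its use in relaxation limits.
\item Decay follows from Schonbek's Fourier splitting \cite{S1,S2}. We apply it in
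a Sobolev norm at the length scale $\sqrt{1+t}$, in the spirit of scaling
variables \cite{GR}. This removes the induction on the number of derivatives, and
only $E_1$ has to be small.
\item We insert $w_p$ into the relaxation system, as is done in relative entropy
arguments such as \cite{B2}. The error then involves $w_p$ alone. Hence we need no
estimates on time derivatives of $(u,v)$, and no faster decay of the dissipative
variable.
\end{itemize}
Apart from the standard facts recalled in Section \ref{S2}, the proofs are
self-contained.

\section{General setting}\label{S2}
Throughout, $\tau=1+t$, the Fourier transform is unitary, and
$\|\varphi\|_k^2=\int(1+\xi^2)^k|\hat\varphi|^2d\xi$. For integers $k\ge0$ we recall
the Moser inequalities \cite[Chapter 2]{Majda}:
\[
\|\varphi\psi\|_k\le C_k\big(\|\varphi\|_{L^\infty}\|\psi\|_k
+\|\psi\|_{L^\infty}\|\varphi\|_k\big),\qquad
\|F(\varphi)\|_k\le C_{k,F}\|\varphi\|_k ,
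\]
the second one for smooth $F$ with $F(0)=0$ and for $\|\varphi\|_{L^\infty}\le1$.

Problems \eqref{JX} and \eqref{par} are semilinear, and $h$ is locally Lipschitz on
$H^m$ for $m\ge1$. The contraction principle therefore gives, for data in $H^m$
and fixed $\eps$, unique local solutions that are continuous in $H^m$. They can be
continued as long as $\|u\|_m$, respectively $\|w_p\|_m$, stays bounded. So only a
priori estimates are needed.

\subsection{Two norms}
At time $t$ we set
\[
|\varphi|_k^2=\int_\R(1+\tau\xi^2)^k|\hat\varphi|^2\,d\xi,\qquad
[\varphi]=\sup_{r>0}\,r^{-1/2}\|\hat\varphi\|_{L^2(-r,r)} .
\]
The second quantity is a form of the $\dot B^{-1/2}_{2,\infty}$ norm, which is also
used in \cite{CSZ}. The definition and the bound
$\|\varphi\|_{L^\infty}^2\le\|\varphi\|_0\|D\varphi\|_0$ give
\begin{equation}\label{N1}
\|\varphi\|_k\le|\varphi|_k,\quad
\|D^k\varphi\|_0\le\tau^{-k/2}|\varphi|_k,\quad
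|D\varphi|_k\le\tau^{-1/2}|\varphi|_{k+1},\quad
\|\varphi\|_{L^\infty}\le\tau^{-1/4}|\varphi|_1 .
\end{equation}
Since $|\varphi|_k=\tau^{1/4}\|\varphi(\sqrt\tau\,\cdot)\|_k$, the Moser
inequalities hold for $|\cdot|_k$ with the same constants. Writing
$k^*=\max\{k,1\}$ and $h(\varphi)=\varphi\cdot(h(\varphi)/\varphi)$, we obtain
\begin{gather}
|\varphi\psi|_k\le C_k\tau^{-1/4}|\varphi|_{k^*}|\psi|_k,\label{N2}\\
|h'(\varphi)|_k\le C_k|\varphi|_k,\qquad
|h(\varphi)|_k\le C_k\|\varphi\|_{L^\infty}|\varphi|_k
\qquad\text{if }\|\varphi\|_{L^\infty}\le1 .\label{N3}
\end{gather}
Finally,
\begin{equation}\label{N4}
[\varphi]\le\|\varphi\|_{L^1},\qquad [D\varphi]\le\tau^{-1/4}|\varphi|_1 .
\end{equation}
The last bound holds because $r^{-1/2}\|\xi\hat\varphi\|_{L^2(-r,r)}$ is at most
each of $r^{1/2}\|\varphi\|_0$ and $r^{-1/2}\|D\varphi\|_0$, hence at most their
geometric mean.

\section{The linear partially dissipative system}\label{S3}
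All our estimates come from the system
\begin{equation}\label{lin}
\begin{cases}
\partial_t\varphi+\partial_x\psi=0,\\
\eta^2\partial_t\psi+\nu\,\partial_x\varphi+\psi=a\varphi+g,
\end{cases}
\qquad
(\eta,\nu)\in\{(\eps,\lambda^2),\ (0,\lambda^2),\ (0,\lambda^2-a^2\eps^2)\}.
\end{equation}
With $g=h(\varphi)$, the first choice of $(\eta,\nu)$ is \eqref{JX}, and the other
two are \eqref{par}. In each case $\nu$ is bounded above and below uniformly in
$\eps$, and $|a|\eta\le\theta\sqrt\nu$ with $\theta=|a|\eps_0/\lambda<1$. We
consider solutions with $\varphi,\eta\psi,g\in C([0,T],H^k)$ for some $k\ge0$. For
almost every $\xi$, their Fourier transforms solve the corresponding ordinary
differential equations in $t$.

\begin{lemma}\label{L1}
Let $\rho=\xi^2/(1+\eta^2\xi^2)$. There is a function $y(t,\xi)$ such that
$c|\hat\varphi|\le y\le C(|\hat\varphi|+\eta|\hat\psi|)$ and
\begin{gather}
\partial_t(y^2)+c\rho\,y^2\le C|\hat g|^2,\label{Y1}\\
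y(t,\xi)\le y(0,\xi)+|\xi|\int_0^t|\hat g(s,\xi)|\,ds .\label{Y2}
\end{gather}
\end{lemma}

\begin{proof}
Put $p=\hat\varphi$, so that $p'=\partial_tp=-i\xi\hat\psi$ and
\[
\eta^2p''+p'+(ia\xi+\nu\xi^2)p=-i\xi\hat g .
\]
Multiply by the conjugate of $p+2\eta^2p'$ and take real parts. With
\[
\mathcal E=\tfrac14|p|^2+\tfrac14|p+2\eta^2p'|^2+\nu\eta^2\xi^2|p|^2,\qquad
\mathcal D=\eta^2|p'|^2+\nu\xi^2|p|^2,
\]
the result is
\[
\mathcal E'+\mathcal D+2a\eta^2\xi\operatorname{Re}(ip\,\overline{p'})
=-\operatorname{Re}\big(i\xi\hat g\,\overline{(p+2\eta^2p')}\big)
\le2|\xi|\,|\hat g|\sqrt{\mathcal E}.
\]
The third term on the left is at most $\theta\mathcal D$ in modulus. Moreover,
$\mathcal E$ is comparable to $(1+\eta^2\xi^2)|p|^2+\eta^4|p'|^2$. Since
$\eta^2\rho\le1$, it follows that $\rho\,\mathcal E\le C\mathcal D$. Hence
$y=(\mathcal E/(1+\eta^2\xi^2))^{1/2}$ obeys the stated bounds, and
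\[
\partial_t(y^2)+c\rho\,y^2\le2\sqrt\rho\,|\hat g|\,y .
\]
Young's inequality gives \eqref{Y1}, with a smaller $c$. Dropping the damping term
and using $\sqrt\rho\le|\xi|$ gives \eqref{Y2}.
\end{proof}

\section{Linear decay estimates}\label{S4}
In the next proposition the constant $K$ need not be small. This is why no
smallness is required of the higher derivatives.

\begin{proposition}\label{main}
Let $\gamma\in[1/4,3/4)$, let $k\ge0$ be an integer, and let $A,K\ge0$. Suppose that
a solution of \eqref{lin} on $[0,T]$ satisfies
\begin{gather}
\|(\varphi,\eta\psi)(0)\|_k\le A,\qquad
\|(\hat\varphi,\eta\hat\psi)(0)\|_{L^2(-r,r)}\le Ar^{2\gamma}
\quad(0<r\le1),\label{H1}\\
|g|_k\le\tau^{-1/2}\big(K|\varphi|_k+A\tau^{-\gamma}\big),\qquad
[g]\le A\tau^{-\gamma-1/4}\quad(0\le t\le T).\label{H2}
\end{gather}
Then, with a constant independent of $\gamma$ and $T$,
\[
|\varphi(t)|_k\le\frac{C_{k,K}\,A}{3/4-\gamma}\,\tau^{-\gamma}\qquad(0\le t\le T).
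\]
\end{proposition}

\begin{proof}
In this proof the constants may depend on $k$ and $K$. Set
\[
B=\frac{A}{3/4-\gamma},\qquad\omega=(1+\tau\xi^2)^k,\qquad
e(t)=\int_\R\omega y^2\,d\xi .
\]
Then $|\varphi|_k^2\le Ce$ and $e(0)\le CA^2$. Multiply \eqref{Y1} by $\omega$ and
integrate in $\xi$. Since $\partial_t\omega\le k\omega/\tau$, the first bound in
\eqref{H2} gives, in the sense of distributions,
\begin{equation}\label{ode}
e'+c\int_\R\rho\,\omega y^2\,d\xi\le\frac\Lambda\tau\,e+CA^2\tau^{-2\gamma-1},
\end{equation}
for some $\Lambda=\Lambda(k,K)\ge0$. We may assume $c\le1$. Put $R=(\Lambda+2)/c$
and $\tau_1=2R\max\{1,\eps_0^2\}$. For $\tau\le\tau_1$, Gronwall's lemma yields
$e\le CA^2$.

For $\tau\ge\tau_1$, split the frequencies at $r=(2R/\tau)^{1/2}\le1$. If
$|\xi|\ge r$, then $1/\rho=\xi^{-2}+\eta^2\le\tau/R$, that is,
$c\rho\ge(\Lambda+2)/\tau$. If $|\xi|\le r$, then $\omega\le(1+2R)^k$. So
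\eqref{ode} implies
\[
e'+\frac2\tau\,e\le\frac C\tau\|y(t)\|_{L^2(-r,r)}^2+CA^2\tau^{-2\gamma-1}.
\]
By \eqref{Y2}, Minkowski's inequality, and the second bounds in \eqref{H1} and
\eqref{H2},
\[
\|y(t)\|_{L^2(-r,r)}\le CAr^{2\gamma}+r^{3/2}\int_0^tA(1+s)^{-\gamma-1/4}\,ds
\le CB\tau^{-\gamma}.
\]
Therefore $(\tau^2e)'\le CB^2\tau^{1-2\gamma}$. As $2-2\gamma>1/2$, integration from
$\tau_1$ gives $e\le CB^2\tau^{-2\gamma}$.
\end{proof}

\section{Nonlinear decay and convergence}\label{S5}
We first treat $u$ and $w_p$ at the same time.

\begin{lemma}\label{L2}
There is $\delta\in(0,1]$ with the following property. Let $E_1\le\delta$ and
$E_m<\infty$, $m\ge1$. Let $\varphi$ be $u$, or $w_p$ with either value of $\kappa$.
Then $\varphi$ is global in $H^m$, and
\begin{equation}\label{dec}
\|\varphi\|_{L^\infty}\le\tau^{-1/2},\qquad|\varphi|_m\le C_mE_m\tau^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
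We use Proposition \ref{main} with $g=h(\varphi)$ and $\gamma=1/4$. For $k\ge1$,
condition \eqref{H1} holds with $A=CE_k$, by \eqref{N4}. For $T$ in the interval of
existence, let $M(T)=\sup_{t\le T}\tau^{1/4}|\varphi(t)|_1$. This function is
continuous, and $M(0)\le E_1$. As long as $M\le1$, we get from \eqref{N1},
\eqref{N3} and \eqref{N4} that, on $[0,T]$,
\[
\|\varphi\|_{L^\infty}\le M\tau^{-1/2},\qquad|g|_1\le CM^2\tau^{-3/4},\qquad
[g]\le C\|\varphi\|_0^2\le CM^2\tau^{-1/2}.
\]
The proposition with $k=1$, $K=0$ and $A=C(E_1+M^2)$ gives $M\le C_0(E_1+M^2)$,
where we may take $C_0\ge1$. If $4C_0^2\delta<1$, continuity shows that
$M\le2C_0E_1<1$ throughout.

This proves the first bound in \eqref{dec}. It also gives
$|g|_m\le C_m\tau^{-1/2}|\varphi|_m$ and $[g]\le CE_1\tau^{-1/2}$. The proposition
with $k=m$, $K=C_m$ and $A=CE_m$ now yields the second bound, and hence global
existence.
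\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The $C^1$ regularity follows from the equations, so it remains to estimate
$u_d=v-au$. For this we use the conservative-dissipative form found in \cite{B}.
With $\nu_\eps=\lambda^2-a^2\eps^2$, it reads
\[
\partial_tu+aDu+Du_d=0,\qquad
\eps^2(\partial_tu_d-aDu_d)+\nu_\eps Du+u_d=h(u).
\]
The energy $Q=\nu_\eps\|u\|_m^2+\eps^2\|u_d\|_m^2$ satisfies
\[
Q'=-2\|u_d\|_m^2+2(h(u),u_d)_{H^m}\le-\|u_d\|_m^2+\|h(u)\|_m^2 .
\]
By \eqref{N3} and \eqref{dec},
\[
\eps^2Q'+Q\le\nu_\eps\|u\|_m^2+\eps^2\|h(u)\|_m^2\le C_mE_m^2\tau^{-1/2}.
\]
Since $(1+s)^{-1/2}\le\tau^{-1/2}(1+t-s)^{1/2}$ and $\eps\le\eps_0$, we conclude that
\[
Q(t)\le e^{-t/\eps^2}Q(0)
+C_mE_m^2\int_0^t\frac{e^{-(t-s)/\eps^2}}{\eps^2}(1+s)^{-1/2}\,ds
\le C_mE_m^2\tau^{-1/2}.\qedhere
\]
\end{proof}

\paragraph{The diffusion limit.}
We now apply Proposition \ref{main} to the difference of the two solutions.

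\begin{proof}[Proof of Theorem \ref{T2}]
Let $\gamma=1/4+\mu$, and write
\[
w=w_p,\qquad q=h(w)-\kappa Dw,\qquad v_p=aw+q .
\]
Then $\partial_tw=-Dv_p=-aDw-Dq$. Using $h'(w)Dw-\kappa D^2w=Dq$, we find
\[
\partial_tv_p=(a+h'(w)-\kappa D)\,\partial_tw=-a^2Dw+S_0,\qquad
S_0=\kappa D^2q-(2a+h'(w))Dq .
\]
Consequently
\[
\eps^2\partial_tv_p+\lambda^2Dw+v_p=f(w)+\eps^2S,\qquad
S=\begin{cases}S_0&\text{in case (i),}\\ S_0-a^2Dw&\text{in case (ii).}\end{cases}
\]
So $(\varphi,\psi)=(u-w,\,v-v_p)$ solves \eqref{lin} with
$(\eta,\nu)=(\eps,\lambda^2)$ and
\[
g=b\varphi-\eps^2S,\qquad b=\int_0^1h'(w+s\varphi)\,ds,\qquad
\varphi(0)=0,\qquad\psi(0)=(\kappa-\lambda^2)Du_0 .
\]

We check the hypotheses of Proposition \ref{main} for $k\in\{0,\beta\}$. We have
$|\kappa-\lambda^2|\le a^2\eps^2$ and
$\|\xi\hat u_0\|_{L^2(-r,r)}\le r^{3/2}\|u_0\|_{L^1}$. Thus \eqref{H1} holds with
$A=C\eps^2E_{k+1}$.

Next, \eqref{N1}, \eqref{N3} and \eqref{dec} give $|q|_j\le C_jE_{j+1}\tau^{-3/4}$
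for $0\le j\le\beta+2$. By \eqref{N1}--\eqref{N4},
\begin{align*}
|S_0|_k&\le C_k\tau^{-1/2}|q|_{k+2}+C_k\tau^{-1/4}|w|_{k^*}|Dq|_k
\le C_k(1+E_{k^*})E_{k+3}\,\tau^{-5/4},\\
[S_0]&\le C\tau^{-1/4}|q|_2+C\|w\|_0\|Dq\|_0\le CE_3\,\tau^{-1}.
\end{align*}
The extra term in case (ii), where $\gamma=1/4$, satisfies
$|Dw|_k\le C_kE_{k+1}\tau^{-3/4}$ and $[Dw]\le CE_1\tau^{-1/2}$. In both cases,
therefore,
\begin{equation}\label{Sest}
|S|_k\le C_k(1+E_{k^*})E_{k+3}\,\tau^{-\gamma-1/2},\qquad
[S]\le CE_3\,\tau^{-\gamma-1/4}.
\end{equation}
Since $w+s\varphi$ is a convex combination of $w$ and $u$, \eqref{N3} and
\eqref{dec} give $|b|_{k^*}\le C_kE_{k^*}\tau^{-1/4}$. Hence, by \eqref{N2} and
\eqref{N4},
\begin{equation}\label{best}
|b\varphi|_k\le C_kE_{k^*}\tau^{-1/2}|\varphi|_k,\qquad
[b\varphi]\le CE_1\tau^{-1/4}\|\varphi\|_0 .
\end{equation}

First take $k=0$. We close the estimate by absorption, as in \cite{B}. Fix
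$T<\infty$ and let $N=\sup_{t\le T}\tau^\gamma\|\varphi(t)\|_0<\infty$. By
\eqref{Sest}, \eqref{best} and $E_1\le1$, the proposition applies with $K=0$ and
$A=C(E_1N+\eps^2E_3)$. It gives
\[
N\le\frac{C_1}{1/2-\mu}\,(E_1N+\eps^2E_3).
\]
If $\delta\le1/(2C_1)$, then $N\le2C_1\eps^2E_3/(1/2-\mu)$ for every $T$. This is
\eqref{conv} for $\beta=0$.

Now take $k=\beta\ge1$, and use the bound on $N$ in the second inequality of
\eqref{best}. The proposition applies with
\[
K=C_\beta E_\beta,\qquad
A=\frac{C_\beta(1+E_\beta)}{1/2-\mu}\,\eps^2E_{\beta+3}.
\]
Thus $|\varphi|_\beta\le C\eps^2E_{\beta+3}\tau^{-\gamma}$, with $C$ as in the
statement, and \eqref{conv} follows from \eqref{N1}.
\end{proof}

\paragraph{The role of the viscosity.}
The last proof is not needed for Theorems \ref{T1} and \ref{T2}.

\begin{proof}[Proof of Proposition \ref{P3}]
Here $\eps$ is fixed. Let $w$ and $\bar w$ solve \eqref{par} with
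$\kappa=\lambda^2-a^2\eps^2$ and $\kappa=\lambda^2$ respectively, and put
$d=w-\bar w$. Suppose that $\|u-\bar w\|_0=o(t^{-1/4})$. Theorem \ref{T2}(i) with
$\mu=1/4$ then gives $\|d\|_0=o(t^{-1/4})$. By \eqref{dec},
\[
\|h(w)\|_{L^1}\le C\tau^{-1/2},\qquad\|h(w)-h(\bar w)\|_{L^1}=o(t^{-1/2}).
\]
Set $P(t)=e^{-(ia\xi+\lambda^2\xi^2)t}$ and $G(t)=(e^{a^2\eps^2\xi^2t}-1)P(t)$.
Subtracting the two Duhamel formulas, we get
\[
\hat d(t)=G(t)\hat u_0-i\xi\int_0^tG(t-s)\widehat{h(w)}(s)\,ds
-i\xi\int_0^tP(t-s)\big(\widehat{h(w)}-\widehat{h(\bar w)}\big)(s)\,ds .
\]
Moreover $a^2\eps^2\xi^2t\,e^{-\lambda^2\xi^2t}\le|G(t)|\le a^2\eps^2\xi^2t$. For
$\ell\in(0,1]$ it follows that, uniformly in $|\xi|\sqrt t\le\ell$ as $t\to\infty$,
\[
|\hat d(t,\xi)|\ge a^2\eps^2\xi^2t\,\big(e^{-\lambda^2}|\hat u_0(\xi)|-C\ell\big)-o(1).
\]
The function $\hat u_0$ is continuous and $\hat u_0(0)\ne0$, so we can fix $\ell$
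with $C\ell<e^{-\lambda^2}|\hat u_0(0)|$. For large $t$, $|\hat d|$ is then bounded
below by a positive number independent of $t$ on the set
$\ell/2\le|\xi|\sqrt t\le\ell$. This set has measure $\ell/\sqrt t$, which
contradicts $\|d\|_0=o(t^{-1/4})$.
\end{proof}

\end{document}
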